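# A short proof of the $L^p$-to-$L^q$ characterisation of commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen characterised the symbols $b$ for which the commutator $[b,T]$ with a non-degenerate Calderón–Zygmund operator maps $L^p$ to $L^q$, for all $1<p,q<\infty$. We give a short proof of the necessity of his conditions in their full generality: complex symbols, rough kernels, and off-support testing hypotheses only. In the hardest case, $p>q$, a comparison of two consecutive level sets replaces weak factorisation and sparse domination. The method also handles iterated commutators with complex symbols.

## 1. Introduction

### 1.1. The theorem

Throughout, $1<p,q<\infty$, functions are complex-valued, and $b\in L^1_{\rm loc}(\mathbb R^d)$. Cubes are half-open and axis-parallel. We write $\langle f\rangle_E$ for the average of $f$ over $E$, and $b_Q=\langle b\rangle_Q$. Put
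$$\alpha=d\Big(\frac1p-\frac1q\Big)\quad\text{if }p\le q,\qquad\qquad \frac1r=\frac1q-\frac1p\quad\text{if }p>q.$$

Following [H], a kernel $K$ is *non-degenerate* if it is of one of two types.

**(S)** We have $|K(x,y)|\le c_K|x-y|^{-d}$, and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac1{|x-y|^{d}}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big)$$
for $|x-x'|<\frac12|x-y|$, where $\omega$ is increasing and $\omega(t)\to0$ as $t\to0$. Moreover, for all $y$ and $R>0$ there is an $x$ with $|x-y|\ge R$ and $|K(x,y)|\ge 1/(c_0R^d)$.

**(R)** We have $K(x,y)=K_0(x-y)$, where $K_0(z)=\Omega(z/|z|)|z|^{-d}$ and $\Omega\in L^1(S^{d-1})\setminus\{0\}$.

**Theorem 1** (Hytönen [H, Theorem 1.0.1]). *Let $T$ be a Calderón–Zygmund operator with a non-degenerate kernel. Then $[b,T]f=bTf-T(bf)$ defines a bounded operator $L^p(\mathbb R^d)\to L^q(\mathbb R^d)$ if and only if, after changing $b$ on a null set, one of the following holds:*

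1. *$p=q$ and $b\in{\rm BMO}$;*
2. *$p<q$, $\alpha\le1$, and $b$ is $\alpha$-Hölder continuous;*
3. *$p<q$, $\alpha>1$, and $b$ is constant;*
4. *$p>q$ and $b-c\in L^r$ for some constant $c$.*

The condition $\alpha\le 1$ is the same as $q\le pd/(d-p)_+$. The "if" half is classical and is recalled in Section 5. The contribution of [H] is the "only if" half. It is proved there in a stronger form that involves only the kernel, and we prove that form too.

Fix any $L\ge1$. A *test pair on* $(Q,\tilde Q)$ consists of measurable functions with $|f|\le1_Q$ and $|g|\le 1_{\tilde Q}$, where $\tilde Q$ is a translate of the cube $Q$ and $\operatorname{dist}(Q,\tilde Q)\ge L\operatorname{diam}Q$. For such a pair let
$$\Lambda(f,g)=\iint (b(x)-b(y))K(x,y)f(y)g(x)\,dy\,dx .$$
This converges absolutely, because $\int_Q|K(x,y)|\,dy$ is bounded on $\tilde Q$ and $\int_{\tilde Q}|K(x,y)|\,dx$ is bounded on $Q$. The testing condition is
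$$\sum_i s_it_i\,|\Lambda(f_i,g_i)|\le\Theta\,\Big\|\sum_i s_i1_{Q_i}\Big\|_p\,\Big\|\sum_i t_i1_{\tilde Q_i}\Big\|_{q'}\tag{T}$$
for all finite lists of test pairs $(f_i,g_i)$ on $(Q_i,\tilde Q_i)$ and all $s_i,t_i\ge0$. Repetitions are allowed.

**Theorem 2** ([H, Theorems 2.4.1 and 2.5.1]). *Let $K$ be non-degenerate and assume* (T). *If $p\le q$, assume it only for lists with one term. Then $b$ satisfies the relevant condition of Theorem 1. In cases 1, 2 and 4, respectively, $\|b\|_{\rm BMO}$, $\|b\|_{\dot C^{0,\alpha}}$ and $\|b-c\|_r$ are $\lesssim\Theta$.*

Implied constants depend only on $d,p,q,K,L$ (and on $T$ in Section 5, and on $k$ in Section 6). For $p\le q$, the hypothesis in [H] is stated with balls. Enclosing cubes in balls shows that it implies ours.

### 1.2. Previous proofs

For $p\le q$ and more special kernels, necessity is due to Coifman, Rochberg and Weiss [CRW], Janson [J], Uchiyama [U], Lerner, Ombrosi and Rivera-Ríos [LOR2], and Guo, Lian and Wu [GLW]. The known proofs of Theorem 2 have two steps.

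The *local step* bounds $\int_Q|b-b_Q|$ by values of $\Lambda$. In [H] this is done by an approximate weak factorisation, applied twice. For real $b$ one can use the median method [LOR2, H], which Wei and Zhang [WZ] extended to complex $b$.

The simplest local argument I know of is that of J. Li and K. Li [LL, Section 3 and its closing remark]; see also Li and Zeng [LZ]. They replace the kernel by a constant. They then distinguish two cases according to the measure of an exceptional subset of $\tilde Q$, and estimate the error in each case.

The *global step* is needed when $p>q$. In [H, §2.5], a dual function is decomposed into atoms, every atom is factorised, and the sum of the errors is absorbed.

A shorter route appears in [H, §4.2] and, for the Beurling transform, in [H2]. It dominates $|b-b_{Q_0}|$ by a sparse sum, using a version of Lerner's formula. It then chooses a dual sequence and applies the $L^s$ estimate for sparse sums with $s=r$, $p$ and $q'$. The weighted theory of [HLS] is phrased through the sharp maximal function, from which one returns to $L^r$ by the Fefferman–Stein theorem [FS].

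So the simplest previous proof of which I am aware is the local step of [LL] followed by the sparse argument of [H, H2].

### 1.3. What is new

Theorems 1 and 2 are not new. We simplify both steps of the proof.

* **The global step.** We decompose neither $b$ nor a dual function. One elementary inequality between consecutive level sets, (5) below, replaces Lerner's formula, the estimates for sparse sums and the dual sequence. It leads directly to $\|h\|_r^r\lesssim\Theta\|h\|_r^{r-1}$ for a function $h$ that controls a truncation of $b$. No recursive construction, sharp maximal function or absorption of error terms is needed.
* **The local step.** Like [LL], we replace the kernel by a constant. The identity (2) then gives the result with a single error estimate and no exceptional set.
* **Higher orders.** In Section 6, a dimension count extends the proof to iterated commutators with complex symbols, for all $p$ and $q$.

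Lemma 3, the use of the maximal operator in (4), and the random signs in Section 5 follow [H]. The final use of Fatou's lemma follows [DHKY]. All of these are proved here. The idea of comparing stopping cubes at two heights goes back to [JN] and [FS]. Beyond basic integration theory, the proof of Theorem 2 uses only Lebesgue's differentiation theorem and, once, the $L^q$-boundedness of the Hardy–Littlewood maximal operator $M$.

## 2. The local step

Non-degeneracy is used only to find a second cube on which $K$ is nearly constant.

**Lemma 3.** *Let $\varepsilon>0$. For every cube $Q$ there are a translate $\tilde Q$ and a number $\kappa$ with*
$$L\operatorname{diam}Q\le\operatorname{dist}(Q,\tilde Q)\lesssim_\varepsilon\operatorname{diam}Q,\qquad |\kappa||Q|\gtrsim_\varepsilon1,$$
*such that $e(x,y)=|K(x,y)/\kappa-1|$ satisfies*
$$\langle e(x,\cdot)\rangle_Q\le\varepsilon\quad(x\in\tilde Q),\qquad \langle e(\cdot,y)\rangle_{\tilde Q}\le\varepsilon\quad(y\in Q).\tag{1}$$

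*Proof.* Let $Q$ have centre $y_0$ and diameter $\rho$, and let $A\ge L+2$. We choose a point $x_0$ below and put $\tilde Q=Q+x_0-y_0$ and $\kappa=K(x_0,y_0)$.

For type (S), choose $x_0$ with $|x_0-y_0|\ge A\rho$ and $|\kappa|\ge c_0^{-1}(A\rho)^{-d}$. The size bound forces $|x_0-y_0|\le(c_0c_K)^{1/d}A\rho$. For $x\in\tilde Q$ and $y\in Q$ we have $|x-x_0|,|y-y_0|\le\rho/2$ and $|x-y_0|\ge A\rho/2$. Hence
$$|K(x,y)-\kappa|\le|K(x,y)-K(x,y_0)|+|K(x,y_0)-\kappa|\le2(A\rho/2)^{-d}\omega(1/A),$$
and so $e\le2^{d+1}c_0\,\omega(1/A)$.

For type (R), choose a Lebesgue point $z$ of $K_0$ with $K_0(z)\ne0$. By homogeneity we may take $|z|=1$. Let $x_0=y_0+A\rho z$, so that $\kappa=(A\rho)^{-d}K_0(z)$. For $x\in\tilde Q$ and $y\in Q$ we can write $x-y=A\rho(z+w)$ with $|w|\le1/A$. So both averages in (1) are at most
$$d^{d/2}A^d\int_{|w|\le1/A}\Big|\frac{K_0(z+w)}{K_0(z)}-1\Big|\,dw .$$

In both cases the bound is independent of $Q$ and tends to $0$ as $A\to\infty$. Fix $A$ so large that it is at most $\varepsilon$. ∎

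In the rest of the proof of Theorem 2, $\tilde Q$ is the cube given by Lemma 3 with $\varepsilon=1/4$.

**Lemma 4.** *For every cube $Q$ there is a test pair $(f,g)$ on $(Q,\tilde Q)$ with*
$$\int_Q|b-b_Q|\lesssim|\Lambda(f,g)|.$$

*Proof.* Let $\Delta(x,y)=b(x)-b(y)$ on $\tilde Q\times Q$. Its averages in $y$ and in $x$ are $u(x)=b(x)-b_Q$ and $v(y)=b_{\tilde Q}-b(y)$. They determine $\Delta$:
$$\Delta(x,y)=u(x)+v(y)-\langle u\rangle_{\tilde Q}.\tag{2}$$
Let $m=\max\{\langle|u|\rangle_{\tilde Q},\langle|v|\rangle_Q\}<\infty$. One of the test pairs $(1_Q,\,1_{\tilde Q}\,\overline{\operatorname{sgn}u})$ and $(1_Q\,\overline{\operatorname{sgn}v},\,1_{\tilde Q})$, call it $(f,g)$, satisfies $\langle\Delta(x,y) f(y)g(x)\rangle_{\tilde Q\times Q}=m$. Applying (1) to each of the three terms of (2) gives
$$\Big|\frac{\Lambda(f,g)}{\kappa|Q|^2}-m\Big|\le\big\langle|\Delta|\,e\big\rangle_{\tilde Q\times Q}\le\frac34m .$$
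Thus $|\Lambda(f,g)|\ge\frac14|\kappa||Q|^2m\gtrsim m|Q|$. Finally, $b-b_Q=\langle v\rangle_Q-v$ on $Q$, so $\int_Q|b-b_Q|\le2m|Q|$. ∎

## 3. Proof of Theorem 2 for $p\le q$

For a cube $Q$ of side $\ell(Q)$, Lemma 4 and the one-term case of (T) give
$$\langle|b-b_Q|\rangle_Q\lesssim\Theta|Q|^{1/p+1/q'-1}=\Theta\,\ell(Q)^\alpha.\tag{3}$$
If $\alpha=0$, this is the BMO bound.

If $\alpha>0$, we use the classical argument of Campanato and Meyers. Let $x\ne y$ be Lebesgue points of $b$, and let $Q$ be a cube of side $2|x-y|$ containing both. If $Q=Q_0\supset Q_1\supset\cdots$ are the dyadic subcubes of $Q$ containing $x$, then
$$|b(x)-b_Q|\le\sum_{n\ge0}|b_{Q_{n+1}}-b_{Q_n}|\le2^d\sum_{n\ge0}\langle|b-b_{Q_n}|\rangle_{Q_n}\lesssim\Theta|x-y|^\alpha .$$
The same holds for $|b(y)-b_Q|$. So $b$ agrees almost everywhere with a function satisfying $|b(x)-b(y)|\lesssim\Theta|x-y|^\alpha$ for all $x,y$. If $\alpha>1$, this function has zero derivative everywhere and is constant. ∎

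## 4. Proof of Theorem 2 for $p>q$

To show that a pointwise multiplier $b:L^p\to L^q$ belongs to $L^r$, one tests it on truncations of $|b|^{r/p}$ and $|b|^{r/q'}$. We do the same for the commutator, one level set at a time.

**The hypothesis in terms of oscillations.** Since $\operatorname{dist}(Q,\tilde Q)\lesssim\operatorname{diam}Q$, we have $\int_{\tilde Q}\phi\lesssim\int_QM\phi$ for $\phi\ge0$. Pairing with $\phi\in L^q$ and using $\|M\phi\|_q\lesssim\|\phi\|_q$ gives $\|\sum t_i1_{\tilde Q_i}\|_{q'}\lesssim\|\sum t_i1_{Q_i}\|_{q'}$. So Lemma 4 and (T) yield
$$\sum_is_it_i\int_{Q_i}|b-b_{Q_i}|\lesssim\Theta\,\Big\|\sum_is_i1_{Q_i}\Big\|_p\Big\|\sum_it_i1_{Q_i}\Big\|_{q'}\tag{4}$$
for every finite list of cubes, and hence for every countable one.

**Level sets.** Fix a cube $Q_0$ and subtract a constant from $b$ so that $b_{Q_0}=0$. For $j\in\mathbb Z$, consider the dyadic subcubes of $Q_0$, with $Q_0$ itself allowed, that have a dyadic child $P$ with $|b_P|>2^j$. Let $\mathcal F_j$ consist of the maximal ones. They are disjoint; let $E_j$ be their union.

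Every $Q\in\mathcal F_j$ has $|b_Q|\le2^j$. Otherwise $Q\ne Q_0$, and the parent of $Q$ would contradict maximality. Every $R\in\mathcal F_{j+1}$ lies in some $Q\in\mathcal F_j$ and has a child $P$ with $|b_P|>2^{j+1}$, so
$$\int_R|b-b_Q|\ge|P|\,|b_P-b_Q|\ge2^{j-d}|R|.$$
Summing over $R$, we obtain
$$2^{j-d}|E_{j+1}|\le\sum_{Q\in\mathcal F_j}\int_Q|b-b_Q|.\tag{5}$$

**The estimate.** Fix $N\in\mathbb Z$ and let $h=\max_{j\le N}2^j1_{E_j}$. This is a bounded function supported in $Q_0$. A geometric series is comparable to its largest term, so for each fixed $s>0$,
$$h^s\le\sum_{j\le N}2^{js}1_{E_j}=\sum_{j\le N}\sum_{Q\in\mathcal F_j}2^{js}1_Q\le \frac{h^s}{1-2^{-s}}.\tag{6}$$
Note that $r/p+r/q'=r-1$. We use (5), and then (4) and (6) for the list indexed by $j\le N$ and $Q\in\mathcal F_j$, with coefficients $2^{jr/p}$ and $2^{jr/q'}$:
$$\begin{aligned}
\|h\|_r^r\le\sum_{j\le N}2^{(j+1)r}|E_{j+1}|
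&\lesssim\sum_{j\le N}\sum_{Q\in\mathcal F_j}2^{jr/p}\,2^{jr/q'}\int_Q|b-b_Q|\\
&\lesssim\Theta\,\|h^{r/p}\|_p\,\|h^{r/q'}\|_{q'}=\Theta\,\|h\|_r^{r-1}.
\end{aligned}\tag{7}$$
Since $\|h\|_r<\infty$, it follows that $\|h\|_r\lesssim\Theta$.

**Conclusion.** Every Lebesgue point $x\in Q_0$ with $|b(x)|>2^j$ lies in $E_j$. Hence $\min(|b|,2^N)\le2h$ almost everywhere on $Q_0$. Letting $N\to\infty$ and restoring the constant, we get
$$\|b-b_{Q_0}\|_{L^r(Q_0)}\lesssim\Theta\quad\text{for every cube }Q_0 .$$
Let $c_n$ be the average of $b$ over $[-n,n)^d$. Restricting the last bound for this cube to $[-1,1)^d$ shows that $|c_n-c_1|\lesssim\Theta$. So a subsequence of $(c_n)$ converges to some $c$, and Fatou's lemma gives $\|b-c\|_{L^r(\mathbb R^d)}\lesssim\Theta$. ∎

## 5. Proof of Theorem 1

That $T$ has kernel $K$ means that $Tf(x)=\int K(x,y)f(y)\,dy$ almost everywhere off the support of $f\in L^\infty_c$. The commutator is initially defined when $f,bf\in L_c^\infty$, and such $f$ are dense in $L^p$.

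**Necessity.** Here $K$ may be any kernel of type (S) or (R). Suppose that $[b,T]$ extends to a bounded operator $C:L^p\to L^q$. Then $\int g\,Cf=\Lambda(f,g)$ for every test pair, as one sees by replacing $f$ with $f1_{\{|b|\le n\}}$ and letting $n\to\infty$.

To check (T), multiply each $f_i$ by a unimodular constant so that $\Lambda(f_i,g_i)\ge0$. With independent uniform random signs $\sigma_i$,
$$\begin{aligned}
\sum_is_it_i\Lambda(f_i,g_i)&=\mathbb E\int\Big(\sum_i\sigma_it_ig_i\Big)\,C\Big(\sum_i\sigma_is_if_i\Big)\\
&\le\|C\|\,\Big\|\sum_is_i1_{Q_i}\Big\|_p\Big\|\sum_it_i1_{\tilde Q_i}\Big\|_{q'} .
\end{aligned}$$
So Theorem 2 applies with $\Theta=\|C\|$.

**Sufficiency.** Exactly as in [H, §1.1], this half uses only the following classical properties of a Calderón–Zygmund operator.

* (a) $T$ is bounded on $L^s$ for $1<s<\infty$.
* (b) $|K(x,y)|\lesssim|x-y|^{-d}$.
* (c) The Coifman–Rochberg–Weiss bound [CRW] holds: $\|[b,T]\|_{L^s\to L^s}\lesssim\|b\|_{\rm BMO}$ for $1<s<\infty$.

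These hold for $L^2$-bounded operators of type (S) with $\omega(t)=Ct^\delta$, or more generally with a Dini modulus of continuity (see [LOR1]). They also hold for principal value operators of type (R) with $\Omega$ bounded and of mean zero [DR, ABKP].

Case 1 is (c). In case 3 the commutator vanishes. In case 4 we have $[b,T]=[b-c,T]$, so (a) and Hölder's inequality give $\|[b,T]f\|_q\lesssim\|b-c\|_r\|f\|_p$.

In case 2, let $\|b\|_{\dot C^{0,\alpha}}\le1$ and $f\in L^\infty_c$. Tile $\mathbb R^d$ by cubes $P$ of side $\delta$. For almost every $x\in P$,
$$[b,T]f(x)=\int_{(3P)^c}(b(x)-b(y))K(x,y)f(y)\,dy+[b-b_P,T](1_{3P}f)(x).$$
By (a), the last term has $L^2(P)$-norm $\lesssim\delta^\alpha\|f\|_{L^2(3P)}$. These terms together therefore tend to $0$ in $L^2(\mathbb R^d)$ as $\delta\to0$. By (b), it follows that
$$|[b,T]f(x)|\lesssim\int|x-y|^{\alpha-d}|f(y)|\,dy\quad\text{almost everywhere}.$$
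Since $\alpha=d(1/p-1/q)$, the Hardy–Littlewood–Sobolev inequality bounds the $L^q$-norm of the right side by a multiple of $\|f\|_p$. ∎

## 6. A supplement: iterated commutators

This section is not needed for Theorems 1 and 2. Let $k\ge1$ and $b\in L^k_{\rm loc}$. Define $\Lambda_k$ like $\Lambda$, with $(b(x)-b(y))^k$ in place of $b(x)-b(y)$. This is the off-support form of the $k$-fold commutator $[b,[b,\dots[b,T]]]$. As in Section 5, it satisfies (T) whenever that operator is bounded from $L^p$ to $L^q$.

**Theorem 5.** *Theorem 2 holds for $\Lambda_k$ and complex $b\in L^k_{\rm loc}$, with $\alpha/k$, $kr$ and $\Theta^{1/k}$ in place of $\alpha$, $r$ and $\Theta$ in the conclusion.*

For real $b$ this is in [H, §4.2]. For complex $b$ and $p=q$, the BMO bound is due to [LL], by a longer case analysis based on extremal polynomials. We use instead Auerbach's lemma: every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.

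*Proof.* Apply Lemma 3 with $\varepsilon=3^{-k}/(2k+2)$. Keep the notation of Lemma 4, and let $D=\langle|\Delta|^k\rangle_{\tilde Q\times Q}<\infty$.

The functions $\Delta(x,\cdot)^k$ all lie in $V=\operatorname{span}\{1,b,\dots,b^k\}\subset L^1(Q,dy/|Q|)$. Extend the coordinate functionals of an Auerbach basis of $V$ by the Hahn–Banach theorem. This gives at most $k+1$ functions $f_i$ with $|f_i|\le1_Q$ and
$$\langle|\psi|\rangle_Q\le\sum_i|\langle\psi f_i\rangle_Q|\qquad(\psi\in V).$$
Take $\psi=\Delta(x,\cdot)^k$ and average over $x\in\tilde Q$. For some $f=f_i$ and a suitable $g$, unimodular on $\tilde Q$ and zero elsewhere, we get
$$\langle\Delta(x,y)^kf(y)g(x)\rangle_{\tilde Q\times Q}\ge \frac{D}{k+1}.$$

By Jensen's inequality, each of $\langle|u|^k\rangle_{\tilde Q}$, $\langle|v|^k\rangle_Q$ and $|\langle u\rangle_{\tilde Q}|^k$ is at most $D$. So (1) and (2) give $\langle|\Delta|^ke\rangle_{\tilde Q\times Q}\le3^k\varepsilon D=D/(2k+2)$, and also $\langle|b-b_Q|^k\rangle_Q\le2^kD$. Therefore
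$$|\Lambda_k(f,g)|\ge\frac{|\kappa||Q|^2D}{2k+2}\gtrsim\int_Q|b-b_Q|^k .$$

For $p\le q$ this gives $\langle|b-b_Q|\rangle_Q\lesssim\Theta^{1/k}\ell(Q)^{\alpha/k}$, and Section 3 applies.

For $p>q$ it gives (4) with $|b-b_{Q_i}|^k$ on the left. By Jensen's inequality on $P$, the proof of (5) gives $2^{jk-d}|E_{j+1}|\le\sum_{Q\in\mathcal F_j}\int_Q|b-b_Q|^k$. With the coefficients $2^{jkr/p}$ and $2^{jkr/q'}$, the chain (7) becomes $\|h\|_{kr}^{kr}\lesssim\Theta\|h\|_{kr}^{k(r-1)}$. Hence $\|h\|_{kr}\lesssim\Theta^{1/k}$, and we conclude as in Section 4. ∎
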